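# When one genotype is enough: Realising every dissipative attractor with expression trees of bounded size

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Pan and Das used genetic programming over the operators $\{+,-,\times,\div,\sin\}$ to find, numerically, over one hundred chaotic systems related to the Lorenz equations. This paper proves that one fixed system of equations over the same operators, with a single integer parameter, contains every volume-contracting attractor up to an arbitrarily small smooth perturbation and a change of coordinates. No state variable is added, equilibria are allowed, and time is not rescaled. In three dimensions the system contains every hyperbolic attractor up to topological equivalence, and a small perturbation of every robust Lorenz-like attractor. It therefore has infinitely many pairwise non-homeomorphic chaotic attractors, each occurring for a positive proportion of the parameter values. The realisation theorem holds in every dimension $n\ge2$ and fails if the sine is removed. It is an existence theorem, and the trees are much larger than those used in simulations.

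## 1. Introduction

Since the work of Lorenz [1], much effort has gone into finding differential equations with new chaotic attractors. Pan and Das [2] automated this search with multi-gene genetic programming (GP). They encoded each state equation as a tree of depth at most five over $\{+,-,\times,\div,\sin\}$, and tabulated 127 systems whose numerically computed largest Lyapunov exponent (LLE) is positive. A sequel added over 150 systems [3], and a later evolutionary search produced about $2\times10^4$ by coupling known ones [4]. These catalogues are finite, and they do not establish which entries are topologically different. Computer-assisted proofs of chaotic attractors treat one model at a time [5], [6].

It is asserted in [2] that the template in which all three equations are evolved can produce any chaotic attractor. For trees of unlimited size, an approximate form of this follows from the Weierstrass theorem. However, GP limits the size of its trees in order to prevent bloat. The question considered here is whether every such limit must exclude some attractors.

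Three kinds of earlier result come close to this question. Universal differential equations approximate any prescribed signal [7], [8]. They reproduce a single trajectory rather than an attractor, and the system in [8] is estimated to need over three hundred variables.

Universal maps have renormalised iterates that approximate all diffeomorphisms of a ball, within a given class [9]–[11]. For flows this is a statement about return maps to a disc. It does not give attractors that contain equilibria, such as that of Lorenz.

Universal formulas of fixed size approximate all continuous functions [12]–[15], and also their derivatives [16]. They use integration, inverse trigonometric functions or specially designed activations, none of which is available in [2]. Yarotsky conjectured that fixed-size networks with the sine alone are not universal [17].

The present paper shows that the operators of [2] are nevertheless universal for attractors, at fixed size and in the original dimension. The attractors in question have empty interior, so a neighbourhood of one can be cut open through small holes and spread out by a change of coordinates. In the new coordinates, a tree of bounded size can identify the piece it is evaluated on and look up the local equations.

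## 2. Expression trees as generators of attractors

### 2.1. Basics of expression trees

Fix a dimension $n\ge2$ and an order of smoothness $r\ge1$, and put $d=n-1$. A *tree* has variables or real constants at its leaves and the operators $+,-,\times,\div,\sin$ at its other nodes. Its size is the number of nodes. The word *bounded*, applied to trees, degrees or counts, means bounded in terms of $n$ and $r$ alone. It places no restriction on the values of the constants. The cosine and tangent are trees with integer constants, since $\cos y=1-2\sin^2(y/2)$.

A tree is *regular* on a set if no denominator vanishes there. It is *protected* if division occurs only in the binary operator $(a,b)\mapsto a/(1+b^2)$. A protected tree is real analytic for all values of its leaves.

All approximations are in the $C^r$ norm on a compact set $K$, for functions defined near $K$. The notation $f\approx g$ means that the error can be made arbitrarily small by the current choice, with earlier choices held fixed. Four elementary facts will be used.

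**(F1) Composition.** Substitution and differentiation turn bounded trees into bounded trees. Where a tree is regular, its value depends continuously in $C^r$ on the functions placed at its leaves. Since $L^2ab/(1+L^2b^2)\to a/b$ as $L\to\infty$ for $b\ne0$, a bounded tree regular on $K$ is a limit of bounded protected trees.

**(F2) Tables.** Any finite list $c(0),\dots,c(J)$ can be approximated by the values of

$$T(j)=A\sin\frac{\omega}{\pi+j^2}. \tag{1}$$

Indeed, the numbers $1/(\pi+j^2)$ are linearly independent over $\mathbb Q$, because $\pi$ is transcendental. By Kronecker's theorem, the vector of phases in (1) is dense modulo $2\pi$ as $\omega$ ranges over $\mathbb R$. This device comes from the theory of universal formulas [14], [15].

**(F3) Patching.** Let $\{\varphi_a\}$ be a partition of unity with bounded overlap, supports of diameter $O(h)$, and $\partial^\alpha\varphi_a=O(h^{-|\alpha|})$ for $|\alpha|\le r$. Let $T_af$ be the Taylor polynomial of degree $r$ of a $C^r$ function $f$ at a point of $\operatorname{supp}\varphi_a$. Then $\sum\varphi_aT_af\to f$ as $h\to0$. This follows from the Leibniz rule and the estimate $\partial^\alpha(f-T_af)=o(h^{r-|\alpha|})$ on each support.

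**(F4) Flat factors.** Let $\varrho$ be the distance to a finite union of hyperplanes. Suppose that on $K$, for $|\alpha|\le r$ and uniformly in $L$,

$$|\partial^\alpha w|\le C\varrho^{\,r+1-|\alpha|},\qquad |\partial^\alpha g_L|\le C\varrho^{-|\alpha|}.$$

If $g_L\to g$ in $C^r$ wherever $\varrho$ is bounded away from zero, then $wg_L\to wg$ on $K$, with $wg=0$ on the hyperplanes. The reason is that all derivatives of $wg_L$ up to order $r$ are $O(\varrho)$, uniformly in $L$.

### 2.2. Objective of the construction

Let $X$ be a $C^r$ vector field on $\mathbb R^n$, and let $U$ be a compact set in the interior of a closed cube $Q$. Write $\Lambda(X)$ for the set of points whose entire orbit stays in $U$. When $U$ is a trapping region, this is the attracting set in $U$. By the Arzelà–Ascoli theorem, any neighbourhood of $\Lambda(X)$ contains $\Lambda(Y)$ for all $Y$ sufficiently close to $X$.

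A vector field $V$ with a read-out map $G:\mathbb R^n\to\mathbb R^n$ is said to *$\varepsilon$-realise* $X$ if the following holds. There are a field $Y$ with $\|Y-X\|_{C^r(Q)}<\varepsilon$ and an orientation-preserving $C^r$ embedding $\Phi:Q\to\mathbb R^n$ such that, on a neighbourhood of $\Lambda(Y)$,

$$D\Phi\cdot Y=V\circ\Phi,\qquad G\circ\Phi=\mathrm{id}. \tag{2}$$

Equation (2) is an exact conjugacy that preserves time. The invariant set $\Phi(\Lambda(Y))$ of $V$ has the same Lyapunov spectra, entropy, dimension and periods as $\Lambda(Y)$. For $n=3$ it also has the same knots and links. If $U$ is a trapping region and $\varepsilon$ is small, it is an attracting set.

### 2.3. Different cases of target attractors

Call $X$ *thin* if $\Lambda(Y)$ has empty interior for every $Y$ that is $C^r$-close to $X$. This is the only hypothesis needed. It holds in the following cases, where $U$ is a trapping region.

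i) *Dissipative attractors.* Some forward time map of $X$ strictly contracts volume on $U$, as happens when $\operatorname{div}X<0$ on $U$. This condition is $C^1$-open and forces the compact invariant set to have zero volume. No hyperbolicity is required.

ii) *Hyperbolic attractors, with $r\ge2$.* These persist under perturbation. For a $C^2$ flow, a hyperbolic attractor of positive volume is a whole component of the manifold [18], which is impossible in $\mathbb R^n$.

iii) *Robustly transitive singular-hyperbolic attractors, with $n=3$ and $r\ge2$.* These are the Lorenz-like attractors, with any number of equilibria. Singular hyperbolicity is an open condition, and a singular-hyperbolic attractor of a $C^2$ flow in $\mathbb R^3$ has zero volume [19].

Every $C^1$-robustly transitive attractor of a three-dimensional flow is hyperbolic or singular-hyperbolic [20], [21], so cases ii) and iii) cover all of them.

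## 3. Analytical results

**Theorem 1.** *For each $n\ge2$ and $r\ge1$ there are fixed $n$-tuples of trees $V(x;\theta)$ and $G(x;\theta)$ over $\{+,-,\times,\div,\sin\}$, with integer constants, that have the following properties.*

*(a) For each $\theta=1,2,3,\dots$, both are real analytic on all of $\mathbb R^n$.*

*(b) For every thin $X$ and every $\varepsilon>0$, the system*

$$\dot x=V(x;\theta),\qquad x\in\mathbb R^n, \tag{3}$$

*with read-out $G(\cdot\,;\theta)$, $\varepsilon$-realises $X$ for a set of $\theta$ of positive lower density.*

The proof temporarily allows the arctangent in Section 3.1. Section 3.2 constructs coordinates in which it is not needed, and Section 3.3 assembles (3).

### 3.1. Trees with an auxiliary arctangent

The first lemma adapts the constructions of [13], [14], [16] to the form required here.

**Lemma 1.** *Given finitely many $C^r$ functions near a compact subset of $\mathbb R^d$, and a tolerance, there are $2d$ bounded trees $a_l(q)$ such that each function is approximated within that tolerance by a bounded tree in $q$ and the $\arctan a_l(q)$. All these trees are regular everywhere.*

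*Proof.* We may assume that the compact set lies in $(0,1)^d$. Put

$$b(y)=\frac{\cos^{2r}\pi y}{\cos^{2r}\pi y+\sin^{2r}\pi y}.$$

Then $b(y)+b(y-\frac12)=1$, and $b$ vanishes to order $2r\ge r+1$ on $\frac12+\mathbb Z$.

For $e\in\{0,\frac12\}^d$ and $j\in\{0,\dots,M\}^d$, let $\varphi_{e,j}$ equal $\prod_i b(Mq_i-e_i)$ on the cube $|Mq-e-j|_\infty\le\frac12$, and zero elsewhere. These functions form a partition of unity as in (F3). For large $M$, each given function therefore satisfies

$$f\approx\sum_{e,j}\varphi_{e,j}(q)\sum_{|\alpha|\le r}c_{e,\alpha}(j)\,q^\alpha. \tag{4}$$

Fix $M$. By (F2), with the index $\sum_i(M+1)^{i-1}j_i$, we may replace each table $c_{e,\alpha}$ by a bounded tree $T_{e,\alpha}(j)$.

For $\frac12\le\rho<1$, define

$$R_\rho(y)=y-\frac1\pi\arctan\frac{\rho\sin2\pi y}{1+\rho\cos2\pi y}=y-\frac1\pi\operatorname{Im}\log(1+\rho e^{2\pi iy}).$$

As $\rho\to1$, this tends to the integer nearest to $y$, with all derivatives, away from $\frac12+\mathbb Z$. Since $|1+\rho e^{2\pi iy}|\ge2\sqrt\rho\,|\cos\pi y|$, its $m$-th derivative is $O(|\cos\pi y|^{-m})$ uniformly in $\rho$. By (F4), the tree

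$$\sum_e\prod_i b(Mq_i-e_i)\sum_{|\alpha|\le r}T_{e,\alpha}\big(R_\rho(Mq_1-e_1),\dots,R_\rho(Mq_d-e_d)\big)\,q^\alpha$$

converges to the right side of (4) with $T$ in place of $c$. It contains $2d$ different arctangents, which are the same for all the given functions. ∎

### 3.2. Coordinates adapted to the attractor

**Proposition 1.** *Arbitrarily close to a thin field $X$ there is a field $\bar X$, with a compact neighbourhood $K_0\subset\operatorname{int}Q$ of $\Lambda(\bar X)$, that has the following property. For every $\eta>0$ there are an orientation-preserving $C^r$ embedding $H:Q\to\mathbb R^n$ and $n$-tuples $G,F$ of bounded trees, regular on $H(K_0)$, with*

$$\|G\circ H-\mathrm{id}\|_{C^r(K_0)}<\eta,\qquad \|F\circ H-\bar X\|_{C^r(K_0)}<\eta. \tag{5}$$

The proof has six steps. Table 1 gives the order of the choices. The parameters affect the constants in the trees but not the bound on their size. Shifted grids of bounded overlap are familiar from Kolmogorov's superposition theorem [22], and pushing a set away from holes towards a grid is a classical idea of dimension theory.

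Table 1: Order of the choices in the construction

| Step | Parameters | Purpose |
|---|---|---|
| 1 | $h$ | Replace $X$ by a spline |
| 2 | $\mu,\tau$ | Confine the attractor, on each level, to narrow margins |
| 3 | Patch size | Leave a bounded number of uncut levels over each patch |
| 4 | $L_1,\dots,L_N$ | Express the spline joints at these levels by trees |
| 5 | Tables, then $\delta$, then new $L_k$ | Separate the pieces and look up their equations |
| 6 | $M$, tables, $\rho$, then $\delta_l$ | Remove the remaining arbitrary functions |

**Step 1: A spline with shifted layers.** Translate $Q$ into $(0,\infty)^n$ and write $x=(p,z)\in\mathbb R^d\times\mathbb R$. Let

$$B(y)=\frac{\int_{|y|}^1 s^r(1-s)^r\,ds}{\int_0^1 s^r(1-s)^r\,ds}\quad(|y|\le1),\qquad B(y)=0\quad(|y|>1).$$

This function is $C^r$ and is polynomial between consecutive integers. Its integer translates sum to one. Apply (F3) to $X$ with the partition of unity

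$$B(z/h-k)\prod_{i=1}^d B(p_i/h-j_i-k\sqrt2),\qquad k\in\mathbb Z,\ j\in\mathbb Z^d.$$

Add a small constant to the last component of the resulting field, so that none of its polynomial pieces on the hyperplanes $z=kh$ in $Q$ vanishes identically. Only finitely many constants are excluded. Call the result $\bar X$, and write $\Lambda=\Lambda(\bar X)$. Since $X$ is thin, $\Lambda$ has empty interior.

The field $\bar X$ is now fixed. After a dilation of space we may assume that $h=1$ and that $1<z<N$ on $Q$, for some integer $N$. The hyperplanes $z=k$, $1\le k\le N$, will be called *levels*.

Each slice $\Lambda_k=\{p:(p,k)\in\Lambda\}$ is nowhere dense in $\mathbb R^d$. Otherwise it would contain an open set on which $\bar X$ is transverse to the level, and the orbits through that set would fill an open subset of $\Lambda$.

**Step 2: Enlarging the holes.** Put

$$D_k=\bigcup_{|l-k|\le1}(l\sqrt2+\mathbb Z),\qquad \Gamma_k(\xi)=\{q\in\mathbb R^d:\operatorname{dist}(q_i,D_k)<\xi\text{ for some }i\}.$$

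Choose $\mu>0$ so that the closed $5\mu$-neighbourhoods of the sets $l\sqrt2+\mathbb Z$, $0\le l\le N+1$, are pairwise disjoint. Each coordinate $q_i$ lies in at most one of them. Consequently,

$$\text{each }q\text{ lies in at most }3d\text{ of the sets }\Gamma_k(5\mu). \tag{6}$$

Fix $k$. For each $i$, choose a point in every component of $\mathbb R\setminus D_k$ that meets the $i$-th side of $Q$. Choose them so that the product of these $d$ finite sets misses $\Lambda_k$. This imposes finitely many open and dense conditions. Enlarge the points to small intervals whose products still miss $\Lambda_k$.

Let $\psi_{k,i}$ be an increasing smooth diffeomorphism of $\mathbb R$ that fixes $D_k$ pointwise. In each of the components above, let it send all points at distance at least $\mu$ from $D_k$ into the chosen interval. Define

$$\Psi(q,z)=(p,z),\qquad p_i=\sum_kB(z-k)\,\psi_{k,i}(q_i). \tag{7}$$

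For fixed $z$, each $p_i$ is a convex combination of increasing diffeomorphisms. Hence $\Psi$ is an orientation-preserving $C^r$ diffeomorphism of $\mathbb R^d\times[1,N]$.

By construction, $\Psi(q,k)\in\Lambda$ implies $q\in\Gamma_k(\mu)$. By compactness, there are $\tau>0$ and a compact neighbourhood $K\subset\Psi^{-1}(\operatorname{int}Q)$ of $\Psi^{-1}(\Lambda)$ such that

$$(q,z)\in K,\quad |z-k|\le\tau\quad\Longrightarrow\quad q\in\Gamma_k(\mu). \tag{8}$$

Thus a vertical line meets $K$ on at most $3d$ levels, however large $N$ is.

Set $K_0=\Psi(K)$. It remains to approximate $f=(\Psi,\bar X\circ\Psi)$ on $K$ by bounded trees in suitable coordinates.

**Step 3: Reduction to patches.** For $k\le z\le k+1$, only $\psi_{k,i}$ and $\psi_{k+1,i}$ contribute to (7). Both fix every point of $(k\sqrt2+\mathbb Z)\cup((k+1)\sqrt2+\mathbb Z)$. For fixed $q$, the point $\Psi(q,z)$ therefore stays in one closed box on which $\bar X$ is polynomial. So $f$ is a polynomial in $z$ of bounded degree on $[k,k+1]$. Its coefficients are $C^r$ in $q$, by Lagrange interpolation.

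Since $f$ is $C^r$, the polynomials on the two sides of level $k$ differ by a multiple of $(z-k)^{r+1}$. With $y_+=\max(y,0)$, this gives

$$f=P(q,z)+\sum_kP_k(q,z)\,(z-k)_+^{r+1}. \tag{9}$$

Here $P$ and $P_k$ are polynomials in $z$ of bounded degree, with $C^r$ coefficients.

Apply (F3) to these coefficients, using products of rescaled translates of $B$ on a fine cubic grid in $q$. We obtain $f\approx\sum_a\varphi_a(q)f_a$ on $K$. Each $f_a$ has the form (9), with polynomials $P^a,P^a_k$ of bounded degree in all the variables.

Call $S_a=\operatorname{supp}\varphi_a$ a *patch*, and take the patches to have diameter less than $\mu$. Only finitely many are needed. Put

$$K_a=K\cap(S_a\times\mathbb R),\qquad E_a=\{k:S_a\cap\overline{\Gamma_k(2\mu)}\ne\emptyset\}.$$

Choose smooth functions $c_k,\chi_k:\mathbb R^d\to[0,1]$ such that

- $c_k=0$ on $\Gamma_k(\mu)$, and $c_k=1$ outside $\Gamma_k(2\mu)$;
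- $\chi_k=1$ on $\Gamma_k(3\mu)$, and $\chi_k=0$ outside $\Gamma_k(4\mu)$.

On a neighbourhood of $S_a$, the following then hold.

- (P1) $c_k=1$ for $k\notin E_a$.
- (P2) $\chi_k=1$ for $k\in E_a$.
- (P3) All but at most $3d$ of the $\chi_k$ vanish. In particular, $|E_a|\le3d$.

For (P3), a patch that meets $\overline{\Gamma_k(4\mu)}$ lies in $\Gamma_k(5\mu)$, so (6) applies.

**Step 4: Producing step functions.** Work on a compact box $\Omega\subset\mathbb R^d\times[1,N]$ that contains $\Psi^{-1}(Q)$ and all the sets $S_a\times[1,N]$. A *fibre coordinate* is a smooth function $u$ on $\Omega$ with $\partial_zu>0$. The map $(q,z)\mapsto(q,u)$ is then an orientation-preserving embedding.

A *$q$-tree* in some variables is a bounded tree whose leaves are those variables or arbitrary $C^r$ functions of $q$. The arbitrary functions will be removed in Step 6.

**Lemma 2.** *For every fibre coordinate $u$ and every tolerance, there are a fibre coordinate $u'$ and smooth functions $\sigma_k$ such that, for every patch $a$:*

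*(a) near $K_a$, the functions $u$ and $\sigma_k$, $k\in E_a$, are regular $q$-trees in $u'$;*

*(b) on $K_a$, for $k\in E_a$ and within the tolerance,*

$$(z-k)^{r+1}\sigma_k\approx(z-k)_+^{r+1},\qquad c_k\sigma_k\approx c_k\mathbf 1_{z>k}.$$

*Proof.* Start from $u^{(0)}=u$. For $k=1,\dots,N$ in turn, with $L_k>0$ to be chosen, put

$$\kappa_k(q)=u^{(k-1)}(q,k),\qquad y=u^{(k-1)}-\kappa_k,\qquad \lambda=L_k\chi_k(q),$$

$$y'=y+\frac{\lambda y^2}{1+\sqrt{1+\lambda^2y^2}},\qquad u^{(k)}=\kappa_k+y'.$$

Since $\partial y'/\partial y=1+\lambda y/\sqrt{1+\lambda^2y^2}>0$, the function $u^{(k)}$ is a fibre coordinate. Let

$$w=1+\lambda y'=\lambda y+\sqrt{1+\lambda^2y^2}>0.$$

The identities $w-w^{-1}=2\lambda y$ and $w+w^{-1}=2\sqrt{1+\lambda^2y^2}$ give

$$y=\frac{y'}2\Big(1+\frac1w\Big),\qquad \sigma_k:=\frac{w^2}{1+w^2}=\frac12+\frac{\lambda y}{2\sqrt{1+\lambda^2y^2}}. \tag{10}$$

The first formula also holds when $\lambda=0$. So $u^{(k-1)}$ and $\sigma_k$ are regular $q$-trees in $u^{(k)}$.

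Where $\chi_k=0$ we have $u^{(k)}=u^{(k-1)}$. By (P3), at most $3d$ of the $N$ substitutions are nontrivial over a given patch. This proves (a) with $u'=u^{(N)}$.

For $k\in E_a$, (P2) gives $\lambda=L_k$ near $S_a$. The function $y$ is fixed before $L_k$ is chosen, and $y/(z-k)$ lies between two positive constants. By (10), $\partial^\alpha\sigma_k=O(|z-k|^{-|\alpha|})$ uniformly in $L_k$. Also, $\sigma_k\to\mathbf 1_{z>k}$ with all derivatives away from $z=k$, as $L_k\to\infty$.

The first approximation in (b) now follows from (F4). The second follows because, by (8), $c_k$ vanishes near every point of $K$ with $|z-k|\le\tau$. ∎

Apply Lemma 2 to $u=z$, and call the new coordinate $u_1$.

**Step 5: Separating the pieces.** Fix a patch and put

$$\nu=\#\{k\notin E_a:k<z\}.$$

By (8), $K_a$ avoids all levels outside $E_a$. Thus $\nu$ is locally constant near $K_a$, and there

$$f_a=\Pi_\nu(q,z)+\sum_{k\in E_a}P_k^a(q,z)\,(z-k)_+^{r+1}. \tag{11}$$

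The polynomial $\Pi_\nu$ is the sum of $P^a$ and the terms $P_k^a\,(z-k)^{r+1}$ for the lowest $\nu$ levels outside $E_a$. It has a bounded number of coefficients, each of which is a finite table in $\nu$.

Use (F2) for these tables, and Lemma 2 for $z$ and for the at most $3d$ remaining terms. This gives

$$f_a\approx A_a(u_1,\nu)\quad\text{on }K_a,$$

where $A_a$ is a regular $q$-tree. We next recover both arguments from a single coordinate.

Let $\beta$ be a smooth nondecreasing function that equals $0$ on $(-\infty,-\tau/2]$ and $1$ on $[\tau/2,\infty)$. For small $\delta>0$, define the fibre coordinate

$$s=\frac1{2\pi}\arcsin(\delta u_1)+\sum_kc_k(q)\,\beta(z-k). \tag{12}$$

This definition does not depend on the patch. By (8), $c_k\beta(z-k)=c_k\mathbf 1_{z>k}$ near $K$. By (P1), it follows that near $K_a$

$$v_a:=s-\sum_{k\in E_a}c_k\mathbf 1_{z>k}=\nu+\frac1{2\pi}\arcsin(\delta u_1).$$

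As $\nu$ is an integer, $u_1=\delta^{-1}\sin2\pi v_a$ exactly. Moreover, $v_a\to\nu$ in $C^r$ as $\delta\to0$. By (F1) we can fix one $\delta$ such that, for all patches,

$$f_a\approx A_a\big(\delta^{-1}\sin2\pi v_a,\ v_a\big)\quad\text{on }K_a. \tag{13}$$

Now apply Lemma 2 a second time, to $s$. It gives a fibre coordinate $u_2$ and functions $\sigma_k'$ with

$$v_a\approx s-\sum_{k\in E_a}c_k\sigma_k'\quad\text{on }K_a.$$

The right side is a regular $q$-tree in $u_2$. Since $\delta$ and $A_a$ are already fixed, (F1) allows us to substitute it into (13). After protecting the divisions, we have $f_a\approx F_a(u_2)$ on $K_a$, where $F_a$ is a protected $q$-tree.

**Step 6: Removing the arbitrary functions.** So far, $f\approx\sum_a\varphi_aF_a(u_2)$ on $K$. Sort the patches by their grid index modulo $3$ and by the shape of $F_a$, meaning its operators and the positions of the leaves $u_2$. There is a bounded number of classes, and the patches in a class are disjoint.

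Within a class, choose for each remaining leaf one $C^r$ function of $q$ that agrees, near every $S_a$, with the corresponding leaf of $F_a$. The sum over the class then equals $\sum\varphi_a$ times a single protected $q$-tree. The factor $\sum\varphi_a$ is itself one leaf. Summing over the classes, we find that each component of $f$ is approximated by one protected $q$-tree in $u_2$.

By Lemma 1 and (F1), its arbitrary leaves can be replaced by bounded trees in $q$ and $\arctan a_l(q)$, $1\le l\le2d$. To eliminate these arctangents, define successively

$$u_{l+2}=\arctan\big(a_l(q)+\delta_lu_{l+1}\big),\qquad\delta_l>0.$$

Each of these is a fibre coordinate, and

$$u_{l+1}=\frac{\tan u_{l+2}-a_l(q)}{\delta_l}. \tag{14}$$

Choosing each $\delta_l$ small in turn gives $u_{l+2}\approx\arctan a_l(q)$. By (F1), we may replace every $\arctan a_l(q)$ by $u_{l+2}$. By (14), all of $u_2,\dots,u_{2d+2}$ are exactly equal to bounded regular trees in $q$ and $u_{2d+2}$.

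Thus $f$ is approximated on $K$ by bounded trees in $(q,u_{2d+2})$ that use only $+,-,\times,\div,\sin$. Taking $H=(q,u_{2d+2})\circ\Psi^{-1}$ proves Proposition 1. ∎

### 3.3. Assembling a single equation

*Proof of Theorem 1.* Choose $\bar X$ within $\varepsilon/2$ of $X$. Take $H,G,F$ from Proposition 1, with $\eta$ small. By (5), $DG$ is invertible on $H(K_0)$. Cramer's rule shows that

$$V=(DG)^{-1}F$$

consists of bounded trees regular there. By (F1), replace $G$ and $V$ by nearby protected trees, with $G$ approximated in $C^{r+1}$. We then have

$$\|G\circ H-\mathrm{id}\|_{C^r(K_0)}<\eta,\qquad \|(DG\cdot V)\circ H-\bar X\|_{C^r(K_0)}<\eta. \tag{15}$$

We claim that, for small $\eta$, every analytic pair $(V,G)$ satisfying (15) $\varepsilon$-realises $X$. Fix, independently of $\eta$, a smooth cutoff $\zeta$ supported in $\operatorname{int}K_0$ and equal to $1$ on an open neighbourhood $O$ of $\Lambda(\bar X)$. Put

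$$g=\mathrm{id}+\zeta\,(G\circ H-\mathrm{id}),\qquad Y=\big[\bar X+\zeta\,\big((DG\cdot V)\circ H-\bar X\big)\big]\circ g^{-1}.$$

As $\eta\to0$, we have $g\to\mathrm{id}$ and $Y\to\bar X$ in $C^r$, uniformly in the choice of $H$, $G$ and $V$. For small $\eta$, therefore, $g$ is a diffeomorphism of $Q$ and $\|Y-X\|<\varepsilon$. The set $g(O)$ contains a fixed neighbourhood of $\Lambda(\bar X)$, so it also contains $\Lambda(Y)$.

Let $\Phi=H\circ g^{-1}$. On $g(O)$ we have $G\circ\Phi=\mathrm{id}$ and $Y=(DG\cdot V)\circ\Phi$. Differentiating the first identity and using the second gives $D\Phi\cdot Y=V\circ\Phi$. This is (2), and the claim is proved.

It remains to make the trees independent of $X$. There are finitely many shapes of protected trees in $x$ within the size bound just obtained. For each of the $2n$ components, form a linear combination of all these shapes. Treat every coefficient and every constant leaf as a separate parameter.

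This gives a fixed pair $(V,G)$ that is analytic in $x$ and in a parameter vector $c\in\mathbb R^m$. For each target, it satisfies the strict inequalities (15), with the same $H$, on a nonempty open set of $c$. Finally, set

$$c=\big(\tan(\theta),\tan(\theta^2),\dots,\tan(\theta^m)\big).$$

These numbers are finite for integer $\theta$, since $\pi$ is irrational. This proves (a).

Weyl's theorem states that a nonconstant polynomial with irrational leading coefficient is equidistributed modulo one along the positive integers [23]. It applies to every nonzero integer combination of $\theta/\pi,\dots,\theta^m/\pi$. By Weyl's criterion, $(\theta,\dots,\theta^m)$ is equidistributed modulo $\pi$. Hence $c$ visits every nonempty open set with positive lower density, which proves (b). ∎

### 3.4. Chaotic attractors of the three-dimensional system

In the two corollaries, (3) is the single system obtained for $n=3$ and $r=2$.

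**Corollary 1.** *Each of the following occurs in (3) for a set of $\theta$ of positive lower density:*

*(a) a topologically equivalent copy of any given hyperbolic attractor of a $C^2$ flow in $\mathbb R^3$;*

*(b) a smoothly conjugate copy of an arbitrarily small perturbation of any given robustly transitive singular-hyperbolic attractor of such a flow.*

*Proof.* Apply Theorem 1 to cases ii) and iii) of Section 2.3. For (a), use also the structural stability of hyperbolic attractors [24]. ∎

Part (b) applies to the classical Lorenz attractor, by Tucker's theorem [5].

**Corollary 2.** *For every $\lambda_0>0$, system (3) has, as $\theta$ varies, infinitely many pairwise non-homeomorphic hyperbolic chaotic attractors on which every orbit has LLE greater than $\lambda_0$.*

*Proof.* Plykin's diffeomorphism of the sphere has a hyperbolic chaotic attractor whose complement consists of four open discs, each containing a source [25]. Pass to a power that preserves orientation and fixes the sources. Lift it to the $m$-fold cyclic cover branched at two of them.

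The lifted attracting set is hyperbolic and has dense periodic points. Its complement in the covering sphere consists of $2m+2$ open discs. It is therefore connected, and by the spectral decomposition theorem [24] it is a mixing attractor. Pass to a further power that preserves each disc.

Restrict this map to a trapping annulus that avoids the branch points, extend it to a compactly supported diffeomorphism of the plane, and suspend it in a solid torus in $\mathbb R^3$. The resulting hyperbolic attractor has exactly $2m+2$ complementary components. By Alexander duality this number is a topological invariant of the attractor, so different $m$ give non-homeomorphic attractors.

Multiply the field by a constant so that the uniform expansion rate exceeds $\lambda_0$. This property is $C^1$-open and is preserved by (2). Theorem 1 and structural stability complete the proof. ∎

The sine cannot be omitted from the operator set.

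**Proposition 2.** *For every size limit $S$, there is a dissipative field that, for small $\varepsilon$, is not $\varepsilon$-realised by any system of trees of size at most $S$ over $\{+,-,\times,\div\}$.*

*Proof.* Where it is regular, such a tree is a quotient of polynomials of degree at most $S$, with nonzero denominator. By Bézout's theorem, the system has at most $S^n$ nondegenerate equilibria.

The field $\dot x_1=\sin x_1$, $\dot x_i=-2x_i$ for $i\ge2$, has negative divergence. It has $2m+1$ hyperbolic equilibria in the trapping box $[\pi/2,\,2\pi m+3\pi/2]\times[-1,1]^{n-1}$. They persist under small perturbations and are preserved by (2). Take $2m+1>S^n$. ∎

## 4. Discussions

Table 2 compares Theorem 1 with the closest earlier results.

Table 2: Comparison with earlier work

| Work | Equations | Dynamics obtained | Evidence |
|---|---|---|---|
| [2], [3] | Trees of depth five | A few hundred systems | Numerical |
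| [4] | Couplings of known systems | About $2\times10^4$ systems | Numerical |
| [8] | One high-dimensional polynomial system | Any single signal, approximately | Proof |
| [9], [10] | Generic maps, with no formula | Any disc dynamics, approximately, after iteration | Proof |
| Theorem 1 | One system over the operators of [2] | Any thin flow near its attractor, approximately, with the same dimension and time | Proof |

For GP, the theorem shows that one size limit suffices for all targets in the unrestricted template of [2]. Each target is realised on an open set of constants. Suppose that a search keeps inserting independent random individuals, with every shape within that limit having positive probability, and with constants drawn from an everywhere positive density. It then meets a realisation of each given target with probability one.

The magnitude of the LLE alone says little about novelty, since it changes when time is rescaled. The main content of Corollary 2 is that the attractors are topologically different. Proposition 2 gives a rigorous counterpart to the observation in [2] that sine terms produce richer phase portraits.

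The result has several limitations. The size bound can be computed from the proof, but it has not been optimised and corresponds to trees much deeper than five. Nothing is claimed for depth five, or for the templates of [2] that keep one Lorenz equation unchanged. The information about the target is stored in the constants, so no useful bound on $\theta$, on the required precision or on the search time is given. The behaviour of (3) away from the realised attractor is not controlled.

A small perturbation of the target is unavoidable, since a countable family cannot attain every eigenvalue at a nondegenerate equilibrium. Whether thinness can be dropped in the same dimension is not decided here. It can be dropped at the cost of one variable, because appending $\dot w=-Lw$ with large $L$ makes the divergence of any field negative on a given compact set.

## 5. Conclusions

One system of equations over $\{+,-,\times,\div,\sin\}$, with one integer parameter, realises every dissipative attractor of its dimension up to an arbitrarily small $C^r$ perturbation and a time-preserving change of coordinates. In three dimensions it covers all robustly transitive attractors in this sense, and it has infinitely many topologically distinct chaotic attractors. Without the sine, no size limit has this property. The smallest tree depth for which it holds remains to be determined.
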